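\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A short proof of finite time singularity formation\\ for modified SQG patches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiselev, Ryzhik, Yao, and Zlato\v s proved that modified SQG patches on the half-plane can become singular in finite time when $\alpha\in(0,\frac1{24})$. We give a short proof of this theorem. The trapezoidal barrier of the earlier arguments is replaced by a sliding wedge. Only one component of the velocity then has to be estimated, and its main term is a difference of two explicit line integrals. The barrier is propagated by the weak form of the equation, with no use of particle trajectories. The argument covers at once all $\alpha\in(0,\frac14]$, a range first reached by Zlato\v s through a finer analysis of the trapezoid.
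\end{abstract}

\section{Introduction}

The modified SQG equations form a family of active scalars joining the 2D Euler equations ($\alpha=0$) to the surface quasi-geostrophic equation ($\alpha=\frac12$). On the half-plane $D:=\R\times(0,\infty)$ they read
\begin{equation}\label{eq}
\partial_t\omega+u\cdot\nabla\omega=0,
\end{equation}
\begin{equation}\label{BS}
u(x,t)=\int_D\left(\frac{(x-y)^\perp}{|x-y|^{2+2\alpha}}-\frac{(x-\bar y)^\perp}{|x-\bar y|^{2+2\alpha}}\right)\omega(y,t)\,dy.
\end{equation}
Here and below, $y^\perp:=(y_2,-y_1)$, $\bar y:=(y_1,-y_2)$, and $\tilde y:=(-y_1,y_2)$. A patch solution is a linear combination of characteristic functions of domains whose boundaries move with $u$ (see Definition~\ref{def}).

\subsubsection*{Regularity and blow-up for patches}

Euler patches stay regular forever. On the plane this is due to Chemin \cite{C}, with another proof by Bertozzi and Constantin \cite{BC}. For patches which may touch the boundary of the half-plane, it was shown by Kiselev, Ryzhik, Yao, and Zlato\v s \cite{KRYZ}. The main theorem of \cite{KRYZ}, which is our subject, says that global regularity fails for small $\alpha>0$. Its initial data are two opposite patches resting on $\partial D$, which create a hyperbolic flow at the origin, as in the work of Luo and Hou \cite{LH} and of Kiselev and \v Sver\'ak \cite{KS}.

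The proof in \cite{KRYZ} shows that the right patch contains a trapezoid which reaches the origin in finite time. The trapezoid has a vertical and a slanted side near the origin. To control them, each of $u_1$ and $u_2$ is split into a good and a bad part, and the four parts are estimated separately. A theorem from \cite{KYZ} on the flow of the non-Lipschitz field $u$ then turns these bounds into the desired inclusion.

The later proofs that we know of keep this design. Gancedo and Patel \cite{GP} used a steeper trapezoid and sharper bounds to reach $\alpha<\frac16$. Zlato\v s \cite{Z} reached $\alpha\le\frac14$, also for non-patch solutions, by refining the worst case and evaluating the critical integrals exactly. Miao, Tan, Xue, and Xue \cite{MTXX} adapted the scheme to more general kernels. Jeon and Zlato\v s \cite{JZ} transferred the singularity to touching patches on the whole plane.

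\subsubsection*{The main result}

As in \cite{KRYZ}, the solutions in question are supplied by the local theory of Kiselev, Yao, and Zlato\v s.

\begin{theorem}[{\cite[Theorem 1.4]{KYZ}}]\label{local}
If $\alpha\in(0,\frac1{24})$, then any $H^3$ patch-like $\omega_0$ is the initial value of a unique $H^3$ patch solution $\omega$ to \eqref{eq}--\eqref{BS} on a maximal interval $[0,T_\omega)$. If $T_\omega<\infty$, then at time $T_\omega$ two patches meet, a patch boundary meets itself, or $H^3$ regularity is lost.
\end{theorem}

We give a new proof of the following result, which is \cite[Theorem 1.3]{KRYZ}.

\begin{theorem}\label{main}
For every $\alpha\in(0,\frac1{24})$ there is an $H^3$ patch-like $\omega_0$ for which $T_\omega<\infty$.
\end{theorem}

We obtain it from Theorem~\ref{strong} below, which applies to odd $C^1$ patch solutions and all $\alpha\in(0,\frac14]$. It also contains the quantitative version \cite[Theorem 4.6]{KRYZ}, including its bound on the time of existence.

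The main simplification is to remove the vertical side of the trapezoid. Near the origin our barrier is the wedge $\{x_1-x_2>X(t)\}$, so we only need a lower bound on $u_2-u_1$. The kernel of this quantity is a derivative along the side of the wedge, and so its integral over the wedge reduces to two line integrals. Outside the wedge the kernel can be negative only on one triangle. The two contributions are compared by means of the inequality $\sqrt2-1>\frac\pi8$. Finally, we propagate the barrier by inserting a single test function in the weak form of \eqref{eq}.

The initial data, the idea of a barrier moving with speed proportional to $X^{1-2\alpha}$, the separation of good and bad contributions, and the use of the bound on $|u|$ away from the origin all come from \cite{KRYZ}. Reducing area integrals to line integrals is the basic device of contour dynamics \cite{ZHR}, and our test function is of the kind commonly used to prove finite speed of propagation. The only results we quote are Theorem~\ref{local} and the transport identity in Proposition~\ref{weak}, neither of which concerns blow-up. We do not revisit the Euler theorem of \cite{KRYZ}.

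\section{Patches as weak solutions}

We use the notion of solution from \cite{KRYZ,KYZ}. Let $d_H$ denote the Hausdorff distance.

\begin{definition}\label{def}
Let $\omega(\cdot,t)=\sum_{k=1}^N\theta_k\chi_{\Omega_k(t)}$ for $t\in[0,T')$, with constants $\theta_k\ne0$ and bounded open sets $\Omega_k(t)\subseteq D$ having disjoint closures. Assume that each $\partial\Omega_k(t)$ is a simple closed curve which is $d_H$-continuous in $t$, and put $\Gamma(t):=\bigcup_k\partial\Omega_k(t)$. We call $\omega$ a patch solution if for each $t\in(0,T')$,
\[
d_H\big(\Gamma(t+h),\{x+hu(x,t):x\in\Gamma(t)\}\big)=o(h)\qquad\text{as }h\to0.
\]
It is a $C^1$ (or $H^3$) patch solution if the constant speed parametrizations of the curves $\partial\Omega_k(t)$ are bounded in $C^1$ (or $H^3$), locally uniformly in $t\in[0,T')$. A function of this form at a single time, with $H^3$ boundaries, is called $H^3$ patch-like.
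\end{definition}

Write $D_t:=\partial_t+u\cdot\nabla$. The next statement is the Reynolds transport theorem in this setting. It is Remark 3 after Definition 1.2 in \cite{KYZ}, and is proved at the end of Section 1 there.

\begin{proposition}[\cite{KYZ}]\label{weak}
Let $\alpha\in(0,\frac12)$ and let $\omega$ be a $C^1$ patch solution on $[0,T')$. Then the areas $|\Omega_k(t)|$ are constant, and for $0\le s<t<T'$ and $f\in C^1(\bar D\times[s,t])$ we have
\begin{equation}\label{W}
\int_D(\omega f)(x,t)\,dx-\int_D(\omega f)(x,s)\,dx=\int_s^t\!\!\int_D\omega\,D_tf\,dx\,d\tau.
\end{equation}
\end{proposition}

Assume now that $\alpha\le\frac14$, $|\omega|\le1$, and $\|\omega(\cdot,0)\|_{L^1(D)}\le32$, and fix $T<T'$. We will need three consequences of Proposition~\ref{weak}. Extend $\omega$ to $\R^2$ as an odd function of $x_2$, so that $u$ is its convolution with $z^\perp|z|^{-2-2\alpha}$. Splitting the convolution at $|z|=1$ gives
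\begin{equation}\label{speed}
|u|\le\frac{2\pi}{1-2\alpha}+64<100.
\end{equation}
Next, \eqref{W} shows that $\omega(\cdot,t)$ is weak-$*$ continuous in $L^\infty$. For $t\le T$ it is supported in a fixed ball, and translations of the convolution kernel are continuous in $L^1_{\rm loc}$. Hence $u$ is continuous on $\bar D\times[0,T]$.

Finally, $u$ is divergence free and tangent to $\partial D$, so for $f$ with bounded support, \eqref{W} also holds with $1$ in place of $\omega$. Thus $\rho:=1-\omega\ge0$ satisfies
\begin{equation}\label{rho}
\int_D(\rho f)(x,t)\,dx-\int_D(\rho f)(x,s)\,dx=\int_s^t\!\!\int_D\rho\,D_tf\,dx\,d\tau .
\end{equation}
By mollification and dominated convergence, this extends to all Lipschitz $f$ with bounded support.

\section{Finite time blow-up for $\alpha\in(0,\frac14]$}

Fix $\alpha\in(0,\frac14]$, and let $\beta:=1-2\alpha\in[\frac12,1)$ and $D^+:=(0,\infty)^2$. For a small $\eps>0$, take an open set $\Omega_0$, bounded by a smooth simple closed curve which avoids the $x_2$-axis, such that
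\begin{equation}\label{data}
(\eps,3)\times(0,3)\subseteq\Omega_0\subseteq(0,4)\times(0,4).
\end{equation}
Let $\omega_0:=\chi_{\Omega_0}-\chi_{\tilde\Omega_0}$, where $\tilde\Omega_0:=\{\tilde y:y\in\Omega_0\}$. Define
\begin{equation}\label{X}
T:=50\eps^{2\alpha},\qquad X(t):=\Big(\eps^{2\alpha}-\frac t{50}\Big)^{1/(2\alpha)}\quad\text{for }t\in[0,T].
\end{equation}
Then $X(0)=\eps$, $X(T)=0$, and $X'=-X^\beta/(100\alpha)$. We will show that, up to time $T$, the right patch must contain the points of $D$ with $x_1-x_2>X(t)$ and $|x|<1$. This forces it to meet its mirror image.

\subsection{The velocity on the side of a wedge}

Time is suppressed in this subsection. Assume that $\omega\in L^1(D)$ is odd in $x_1$ and that $0\le\omega\le1$ on $D^+$. Fix $x=(a,b)$ with $0\le b<a$, and let
\[
c:=a-b,\qquad V:=\{y\in D:y_1-y_2>c\}.
\]
So $x$ lies on the slanted side of the wedge $V$ (see Figure~\ref{fig}). With $k(z):=(z_1+z_2)|z|^{-2-2\alpha}$, formula \eqref{BS} and the oddness of $\omega$ give
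\[
u_2(x)-u_1(x)=\int_{D^+}G(y)\,\omega(y)\,dy,
\]
where
\[
G(y):=k(y-x)+k(-y-x)-k(\bar y-x)-k(\tilde y-x).
\]
Since $k$ is odd and $\tilde y=-\bar y$, we can also write
\begin{equation}\label{G}
G(y)=[k(y-x)-k(y+x)]-[k(\bar y-x)-k(\bar y+x)].
\end{equation}
The mean value theorem then yields, with a universal constant $C$,
\begin{equation}\label{tail}
|G(y)|\le Ca|y|^{-2-2\alpha}\qquad\text{for }|y|\ge2|x|.
\end{equation}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[black!15] (1,0)--(4.2,3.2)--(5.5,3.2)--(5.5,0)--cycle;
\fill[black!5] (1,0)--(2.6,-1.6)--(5.5,-1.6)--(5.5,0)--cycle;
\draw[->] (-0.6,0)--(6,0) node[right] {$y_1$};
\draw[->] (0,-1.6)--(0,3.6) node[above] {$y_2$};
\draw[thick] (2.6,-1.6)--(1,0)--(4.2,3.2);
\draw[dashed] (2,1)--(0,3) (1,0)--(0,-1);
\fill (2,1) circle (2pt) node[right] {$\,x$};
\node at (4.4,1.3) {$V$};
\node at (4.4,-0.8) {$V'$};
\node at (0.75,1) {$\Delta$};
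\node[below] at (1,-0.08) {$c$};
\end{tikzpicture}
\caption{The wedge $V$, its reflection $V'$, and the triangle $\Delta$.}\label{fig}
\end{figure}

We first bound the loss from outside the wedge, where we have no further information on $\omega$.

\begin{lemma}\label{bad}
We have $\displaystyle\int_{D^+\setminus V}G\omega\,dy\ge-\frac{\pi}{2\beta}\,a^\beta$.
\end{lemma}

\begin{proof}
For $y\in D^+\setminus\{x\}$, let $r:=|y-x|^2$, $A:=4ay_1$, and $B:=4by_2$. The squared distances from $x$ to $\tilde y$, $\bar y$, $-y$ are $r+A$, $r+B$, $r+A+B$. With $h(r):=r^{-1-\alpha}$ we therefore have
\begin{align*}
G(y)={}&(y_1+y_2-a-b)H\\
&+2y_1[h(r+A)-h(r+A+B)]+2y_2[h(r+B)-h(r+A+B)],
\end{align*}
where $H:=h(r)-h(r+A)-h(r+B)+h(r+A+B)$. As $h$ is positive, decreasing, and convex, both brackets are nonnegative and $0\le H\le h(r)$. Hence
\[
G(y)\,\omega(y)\ge\min\{k(y-x),0\}.
\]
If $y\in D^+\setminus V$ and $k(y-x)<0$, then $z:=x-y$ satisfies $z_1<a$, $z_2\le z_1$, and $z_1+z_2>0$. So $y$ lies in the triangle $\Delta:=\{x-z:|z_2|\le z_1<a\}$. On $\Delta$ we have $|k(y-x)|=k(z)$, and the part of $k$ which is odd in $z_2$ integrates to zero. Substituting $z_2=sz_1$, we get
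\[
\int_\Delta|k(y-x)|\,dy=\int_0^a\frac{dz_1}{z_1^{2\alpha}}\int_{-1}^1\frac{ds}{(1+s^2)^{1+\alpha}}\le\frac{a^\beta}\beta\cdot\frac\pi2.\qedhere
\]
\end{proof}

The gain from the wedge itself is larger by a factor of order $1/\alpha$.

\begin{lemma}\label{good}
We have $\displaystyle\int_VG\,dy\ge\frac{\sqrt2-1}{\alpha\beta}\,a^\beta$.
\end{lemma}

\begin{proof}
Let $E(y):=|y-x|^{-2\alpha}-|y+x|^{-2\alpha}$, $\partial:=\partial_{y_1}+\partial_{y_2}$, and $V':=\{\bar y:y\in V\}$. By \eqref{G}, we have $2\alpha G(y)=(\partial E)(\bar y)-(\partial E)(y)$. Thus
\[
2\alpha\int_VG\,dy=\int_{V'}\partial E\,dy-\int_V\partial E\,dy.
\]
We apply the divergence theorem to the field $(E,E)$. Small circles around $x$ and large circles contribute nothing in the limit, because $2\alpha<1$ and $E=O(|y|^{-1-2\alpha})$ at infinity. The field is tangent to the slanted side of $V$. It is normal to the slanted side of $V'$, which we parametrize by $y(s):=(c+s/\sqrt2,-s/\sqrt2)$. The two horizontal sides contribute equally, and we obtain
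\begin{equation}\label{rays}
\alpha\int_VG\,dy=\int_0^\infty E(c+s,0)\,ds-\frac1{\sqrt2}\int_0^\infty E(y(s))\,ds.
\end{equation}

Put $q(s):=(s^2+b^2)^{-\alpha}$ and $L:=2a-b$. Then
\[
E(c+s,0)=q(s-b)-q(s+L).
\]
Moreover, $|y(s)-x|^2=s^2+2b^2$ and
\[
|y(s)+x|^2=s^2+\sqrt2(L-b)s+L^2+b^2\le(s+L)^2+b^2,
\]
so that
\[
E(y(s))\le q(s)-q(s+L).
\]
Both differences of $q$ telescope when integrated. With $\lambda:=1-1/\sqrt2$, \eqref{rays} gives
\[
\alpha\int_VG\,dy\ge\int_{-b}^Lq\,ds-\frac1{\sqrt2}\int_0^Lq\,ds=\int_0^bq\,ds+\lambda\int_0^Lq\,ds.
\]
Since $q(s)\ge(s+b)^{-2\alpha}$ for $s>0$, and $2^\beta-1\ge\sqrt2-1>\lambda$, the right-hand side is at least
\[
\frac{(2^\beta-1)b^\beta+\lambda[(2a)^\beta-b^\beta]}\beta\ge\frac{\lambda(2a)^\beta}\beta\ge\frac{\sqrt2-1}\beta\,a^\beta.\qedhere
\]
\end{proof}

Together these lemmas give the one velocity bound that we need. Let $B_1$ be the open unit disc centered at the origin.

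\begin{proposition}\label{vel}
There is $\delta\in(0,\frac14]$, depending only on $\alpha$, such that if $a\le\delta$ and $\omega=1$ a.e.\ on $V\cap B_1$, then
\[
u_2(x)-u_1(x)\ge\frac{a^\beta}{50\alpha}.
\]
\end{proposition}

\begin{proof}
When $a\le\frac14$, \eqref{tail} gives $\int_VG(1-\omega)\,dy\le\int_{V\setminus B_1}|G|\,dy\le C_\alpha a$. Lemmas \ref{bad} and \ref{good}, along with $\alpha\le\frac14$, now yield
\[
u_2(x)-u_1(x)\ge\Big(\sqrt2-1-\frac\pi8\Big)\frac{a^\beta}{\alpha\beta}-C_\alpha a.
\]
As $\sqrt2-1-\frac\pi8>0.414-0.393>\frac1{50}$ and $\beta<1$, the claim holds for all small $a$.
\end{proof}

\subsection{The collision of the patches}

We now return to the initial data $\omega_0$, and to $T$ and $X$ from \eqref{X}.

\begin{theorem}\label{strong}
Let $\alpha\in(0,\frac14]$, and let $\eps>0$ be so small that $\eps+100T\le\delta$, with $\delta$ from Proposition~\ref{vel}. If $\omega$ is a $C^1$ patch solution on $[0,T')$ which is odd in $x_1$ and has $\omega(\cdot,0)=\omega_0$, then $T'\le T=50\eps^{2\alpha}$.
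\end{theorem}

This implies Theorem~\ref{main}. Indeed, if $\omega$ is the $H^3$ patch solution with initial value $\omega_0$, then $-\omega(\tilde x,t)$ is another one. By the uniqueness in Theorem~\ref{local}, $\omega$ is odd in $x_1$. It is also a $C^1$ patch solution, so $T_\omega\le T$. Replacing $\eps$ by $2\eps$ gives \cite[Theorem 4.6]{KRYZ}, where the patches are $C^{1,\gamma}$ and the bound is $50(3\eps)^{2\alpha}$.

\begin{proof}
Suppose that $T'>T$. By oddness, $\omega=\chi_{\Omega(t)}-\chi_{\tilde\Omega(t)}$. The two patches have disjoint closures, so $\overline{\Omega(t)}$ never meets the $x_2$-axis, and by continuity $\Omega(t)\subseteq D^+$. Hence $0\le\omega\le1$ on $D^+$. Since $|\Omega_0|\le16$, we may use \eqref{speed}, \eqref{rho}, and the continuity of $u$.

For $t\in[0,T]$ let
\[
\varphi_1:=x_1-x_2-X(t),\qquad\varphi_2:=x_1-\eps-100t,\qquad\varphi_3:=2-100t-|x|,
\]
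and define
\[
\varphi:=\min\big\{\max\{\varphi_1,\varphi_2\},\varphi_3\big\},\qquad K(t):=\{x\in D:\varphi(x,t)>0\}.
\]
The functions $\varphi_2$ and $\varphi_3$ only serve to localize the argument. By \eqref{speed}, we have $D_t\varphi_2\le0$ and $D_t\varphi_3\le0$ almost everywhere. Since $100T<1$, we also have
\begin{equation}\label{wedge}
K(t)\supseteq\{x\in D:x_1-x_2>X(t)\}\cap B_1.
\end{equation}

We claim that $\rho=1-\omega$ vanishes a.e.\ on $K(t)$ for each $t\in[0,T]$. Equivalently, the function
\[
m(t):=\int_D\rho(x,t)\max\{\varphi(x,t),0\}\,dx,
\]
which is continuous by \eqref{rho}, vanishes on $[0,T]$. We have $m(0)=0$ by \eqref{data}, because $K(0)=\{x\in D:x_1>\eps,\ |x|<2\}$. Let $t_0\in[0,T]$ be the largest time such that $m=0$ on $[0,t_0]$, and suppose that $t_0<T$.

Consider any $x\in\bar D$ with $\varphi_1(x,t_0)=0$ and $\varphi_2(x,t_0)\le0$. Then $x_1-x_2=X(t_0)>0$ and $x_1\le\eps+100T\le\delta$. By \eqref{wedge} and $m(t_0)=0$, Proposition~\ref{vel} applies at $x$, and gives
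\[
D_t\varphi_1(x,t_0)=u_1-u_2-X'(t_0)\le-\frac{x_1^\beta}{50\alpha}+\frac{X(t_0)^\beta}{100\alpha}<0.
\]
Since $D_t\varphi_1$ is continuous, compactness provides $\sigma\in(0,T-t_0)$ such that
\begin{equation}\label{layer}
D_t\varphi_1<0\quad\text{on}\quad\{(x,t)\in\bar D\times[t_0,t_0+\sigma]:|\varphi_1|\le\sigma,\ \varphi_2\le\sigma\}.
\end{equation}

Now let $f:=\min\{\max\{\varphi,0\},\sigma\}$, which is Lipschitz and has bounded support. At each point of $\bar D\times[t_0,t_0+\sigma]$, either $f$ equals one of $0,\sigma,\varphi_2,\varphi_3$, or else $f=\varphi_1$ and the point belongs to the set in \eqref{layer}. The gradients of two Lipschitz functions agree a.e.\ on the set where the functions coincide. Therefore $D_tf\le0$ a.e.\ in $D\times(t_0,t_0+\sigma)$. As $\rho\ge0$, \eqref{rho} yields
\[
0\le\int_D(\rho f)(x,t)\,dx\le\int_D(\rho f)(x,t_0)\,dx=0\qquad\text{for }t\in[t_0,t_0+\sigma].
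\]
Since $f(\cdot,t)>0$ on $K(t)$, we get $m=0$ on $[t_0,t_0+\sigma]$. This contradicts the choice of $t_0$ and proves the claim.

Finally, $X(T)=0$, so the claim and \eqref{wedge} show that $\omega(\cdot,T)=1$ a.e.\ on $\{0<x_2<x_1\}\cap B_1$. Then $\overline{\Omega(T)}$ contains the origin, which is impossible because it does not meet the $x_2$-axis.
\end{proof}

\end{document}
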